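\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Connective amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countable amenable group $G$ is connective if and only if the normal closure of every nonempty finite subset of $G\setminus\{1\}$ has a nonzero homomorphism to $\R$ which is bounded on each conjugacy class of $G$. The condition is necessary for all countable groups. For groups of subexponential growth it amounts to local indicability, but there are poly-$\Z$ groups which do not satisfy it.
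\end{abstract}
\maketitle

\section{Introduction}

Let $\Hi$ be a separable infinite dimensional Hilbert space and let $CL(\Hi)=C_0([0,1),L(\Hi))$. A separable $C^*$-algebra $B$ is \emph{connective} if it has an embedding into $\prod_n CL(\Hi)/\bigoplus_n CL(\Hi)$ with a completely positive contractive lift \cite{DP2}. For nuclear $B$, this is exactly what is needed to describe the Kasparov groups $KK(B,\cdot\,)$ by asymptotic morphisms without suspending \cite{DP1}. A countable discrete group $G$ is \emph{connective} if the augmentation ideal $I(G)$ of its full $C^*$-algebra $C^*(G)$ is connective.

Two general results relate connectivity to the primitive spectrum. Dadarlat and Pennig showed that $B$ is not connective if $\Prim(B)$ has a nonempty compact open subset \cite[Prop.~2.7]{DP2}. Gabe proved that if $B$ is exact and $\Prim(B)$ has no such subset, then $B$ is connective and embeds in $C_0((0,1],\mathcal{O}_2)$ \cite[Thm.~A]{Gabe}. For most amenable groups, however, no description of $\Prim(I(G))$ is available.

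The class of connective amenable groups contains the torsion free nilpotent groups. It is closed under subgroups, direct limits, central extensions with torsion free kernel \cite{DP1}, and wreath products \cite{DPS}. The Hantzsche--Wendt group does not belong to it \cite{DP2}, nor do several related groups \cite{GS}. Dadarlat and Weld \cite{DW} settled the case of Bieberbach groups. Such a group is connective if and only if it is poly-$\Z$, or equivalently \emph{locally indicable}, meaning that each nontrivial finitely generated subgroup maps onto $\Z$.

Which amenable groups are connective? The answer involves a strengthening of local indicability. Write $\ncl{S}$ for the normal closure of a subset $S$ of $G$. If $N$ is a normal subgroup of $G$, we call a homomorphism $\varphi:N\to\R$ \emph{$G$-bounded} if
\[
\sup_{g\in G}|\varphi(gxg^{-1})|<\infty\quad\text{for every }x\in N.
\]
We say that $G$ is \emph{boundedly indicable} if $\ncl{S}$ has a nonzero $G$-bounded homomorphism for every nonempty finite set $S\subset G\setminus\{1\}$. Our first result does not require amenability.

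\begin{theorem}\label{thm:a}
Every connective group is boundedly indicable, and in particular locally indicable.
\end{theorem}

The role of the poly-$\Z$ series is played by the following notion. A \emph{seminorm} on an abelian group $V$ is a subadditive function $p:V\to[0,\infty)$ with $p(kv)=|k|p(v)$ for $k\in\Z$. It is a \emph{norm} if it vanishes only at $0$. A \emph{normed normal system} in $G$ is a family of pairs $M_i\subset N_i$ of normal subgroups of $G$, indexed by a totally ordered set, such that
\begin{itemize}
\item $N_i\subset M_j$ for $i<j$, and $G\setminus\{1\}=\bigcup_i(N_i\setminus M_i)$;
\item each $N_i/M_i$ is abelian and has a norm invariant under conjugation by $G$.
\end{itemize}

\begin{theorem}\label{thm:char}
For a countable amenable group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is connective.
\item[(ii)] $G$ is boundedly indicable.
\item[(iii)] $G$ has a normed normal system.
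\item[(iv)] $\Prim(I(G))$ has no nonempty compact open subsets.
\end{itemize}
\end{theorem}

The equivalence of (i) and (iv) is the result of \cite{DP2,Gabe} recalled above; the new part is their equivalence with (ii) and (iii). For an arbitrary countable amenable group we also identify the union of the compact open subsets of $\Prim(I(G))$ and the largest connective quotient of $G$ (Theorem~\ref{thm:radical}). For several classes of groups the criterion takes a more concrete form.

\begin{corollary}\label{cor}
Let $G$ be a countable group.
\begin{itemize}
\item[(a)] Suppose that all finitely generated subgroups of $G$ have subexponential growth. Then $G$ is connective if and only if it is locally indicable. In particular, a finitely generated virtually nilpotent group is connective if and only if it is poly-$\Z$.
\item[(b)] Suppose that $G$ is virtually polycyclic. Then $G$ is connective if and only if it has a series of normal subgroups $G=N_0\supset\dots\supset N_r=\{1\}$ such that each $N_i/N_{i+1}$ embeds equivariantly in a finite dimensional orthogonal representation of $G$.
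\item[(c)] Suppose that $G/M\cong\Z^k$ for an abelian normal subgroup $M$. View $M$ as a module over the ring of Laurent polynomials $\Z[\Z^k]$. Then $G$ is connective if and only if, for every nonzero $m\in M$, the annihilator of $m$ has a common zero in $\T^k$.
\end{itemize}
\end{corollary}

Part (a) contains the characterization of Dadarlat and Weld. Part (c) shows that their characterization does not survive in exponential growth. The group $\Z^2\rtimes\Z$ defined by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is poly-$\Z$ and is not connective, so connectivity is not preserved by group extensions.

The criterion remains valid for a class of non-amenable groups.

\begin{theorem}\label{thm:special}
Let $G$ be a countable group with an amenable normal subgroup $A$ such that $G/A$ embeds in a finitely generated right-angled Artin group. Then $G$ is connective if and only if it is boundedly indicable.
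\end{theorem}

For instance, $G/A$ may be a free group or an orientable surface group. We do not know whether the converse of Theorem~\ref{thm:a} holds for all countable groups.

\section{Groups with a rigid subgroup}\label{sec:2}

In this section $G$ is any countable group, and our goal is Theorem~\ref{thm:a}. Call a normal subgroup $N$ of $G$ \emph{rigid} if it is the normal closure of a finite set and has no nonzero $G$-bounded homomorphism. Thus $G$ is boundedly indicable if and only if $\{1\}$ is its only rigid subgroup.

We use the Hahn--Banach theorem in the following form. If $p$ is a seminorm on an abelian group $V$ and $v\in V$, then there is a homomorphism $\varphi:V\to\R$ with $|\varphi|\le p$ and $\varphi(v)=p(v)$. This is the usual statement for the rational vector space $V\otimes\Q$, to which $p$ extends.

Let $S\subset G$ be finite and let $N=\ncl{S}$. Denote by $|\cdot|$ the word length on the abelian group $N/[N,N]$ with respect to the images of all $G$-conjugates of elements of $S\cup S^{-1}$. The formula
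\[
p_S(v)=\lim_{k\to\infty}|kv|/k
\]
defines a $G$-invariant seminorm on $N/[N,N]$. We also regard $p_S$ as a function on $N$.

\begin{lemma}\label{lem:relations}
For a nonempty finite set $S\subset G$ and $N=\ncl{S}$, the following are equivalent.
\begin{itemize}
\item[(a)] $N$ is rigid.
\item[(b)] $p_S(s)=0$ for all $s\in S$.
\item[(c)] There is $n\ge1$ such that for every $s\in S$ one can write
\begin{equation}\label{eq:rel}
s^n=w_sc_s,
\end{equation}
where $c_s\in[N,N]$ and $w_s$ is a product of at most $n-1$ conjugates of elements of $S\cup S^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p_S(s)>0$, the Hahn--Banach theorem gives a nonzero homomorphism $\varphi:N\to\R$ with $|\varphi|\le p_S$. It is $G$-bounded because $p_S$ is invariant. Hence (a) implies (b). If (b) holds, then the image of each $s^n$ has word length less than $n$ for all large $n$, which gives (c).

Assume (c) and let $\varphi:N\to\R$ be $G$-bounded. Set
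\[
\mu=\sup\{|\varphi(gsg^{-1})|:g\in G,\ s\in S\}<\infty.
\]
Conjugating \eqref{eq:rel} and applying $\varphi$, we get $n\mu\le(n-1)\mu$. Thus $\mu=0$ and $\varphi=0$.
\end{proof}

The relations \eqref{eq:rel} force a gap in the operator norm. The proof uses the classical fact, going back to Jordan and Zassenhaus, that commutators of unitaries near $1$ are quadratically close to $1$.

\begin{proposition}\label{prop:gap}
Suppose that $S$ is finite and $N=\ncl{S}$ is rigid. There is $\varepsilon>0$ such that every homomorphism $\pi$ from $G$ to the unitary group of a unital $C^*$-algebra with $\|\pi(s)-1\|<\varepsilon$ for all $s\in S$ is trivial on $N$.
\end{proposition}

\begin{proof}
We may assume that $S$ is nonempty. Fix relations as in \eqref{eq:rel}. Put $\ell(x)=\|\pi(x)-1\|$ and $\delta=\max_{s\in S}\ell(s)$. The function $\ell$ is symmetric, subadditive and conjugation invariant, and $\ell([x,y])\le2\ell(x)\ell(y)$. Consequently
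\[
\ell(w_s)\le(n-1)\delta\quad\text{and}\quad\ell(c_s)\le C\delta^2,\qquad s\in S,
\]
with a constant $C$ which does not depend on $\pi$.

Choose $s\in S$ with $\ell(s)=\delta$ and let $u=\pi(s)$. The identity
\[
u^n-1=n(u-1)+\sum_{j=0}^{n-1}(u^j-1)(u-1)
\]
shows that $\ell(s^n)\ge n\delta-n^2\delta^2$. Therefore
\[
n\delta-n^2\delta^2\le(n-1)\delta+C\delta^2.
\]
So either $\delta=0$ or $\delta\ge\varepsilon:=1/(n^2+C)$.
\end{proof}

All ideals below are closed and two-sided. An ideal $J$ of a $C^*$-algebra $B$ is \emph{compact} if, whenever $J$ lies in the closure of the union of an upward directed family of ideals, it lies in one member of the family. The compact ideals correspond to the compact open subsets of $\Prim(B)$. In particular, compactness depends only on the $C^*$-algebra $J$.

For a normal subgroup $N$ of $G$, let $I(G,N)$ be the ideal of $C^*(G)$ generated by $\{x-1:x\in N\}$. It is the kernel of $C^*(G)\to C^*(G/N)$, and $I(G,G)=I(G)$.

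\begin{corollary}\label{cor:compact}
If $N$ is rigid, then $I(G,N)$ is compact.
\end{corollary}

\begin{proof}
Let $S$ and $\varepsilon$ be as in Proposition~\ref{prop:gap}, and suppose that $I(G,N)\subset\overline{\bigcup J_\alpha}$ for a directed family $(J_\alpha)$. For some $\alpha$, all the elements $s-1$ with $s\in S$ have norm less than $\varepsilon$ in $C^*(G)/J_\alpha$. Then $N$ has trivial image in this quotient, so $I(G,N)\subset J_\alpha$.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:a}.}
If $N\ne\{1\}$ is rigid, then $I(G,N)$ is a nonzero compact ideal of $I(G)$. Hence $G$ is not connective by \cite[Prop.~2.7(i)]{DP2}.

Now let $G$ be boundedly indicable and let $S\subset G\setminus\{1\}$ be finite and nonempty. Choose a nonzero homomorphism $\varphi:\ncl{S}\to\R$. For some $g\in G$, the homomorphism $\varphi(g\cdot g^{-1})$ does not vanish on $S$. It maps the subgroup generated by $S$ onto a nonzero free abelian group. Thus $G$ is locally indicable. \qed

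\begin{remark}\label{rem:expansive}
For an abelian normal subgroup $N$, rigidity is a familiar property. It is equivalent to expansiveness of the action of $G$ on the compact group $\widehat N$, by a theorem of Chung and Li \cite[Thm.~3.1]{ChungLi} which extends earlier work of Schmidt \cite{Schmidt} and others. In this case Proposition~\ref{prop:gap} restates expansiveness. The condition in Corollary~\ref{cor}(c) is likewise modelled on Schmidt's criterion for expansive $\Z^k$-actions.
\end{remark}

\section{Connective amenable groups}\label{sec:3}

We now show that rigid subgroups account for all compact ideals. We write $\pi\prec\sigma$ if the unitary representation $\pi$ is weakly contained in $\sigma$, that is, if $\ker\sigma\subset\ker\pi$ in the group $C^*$-algebra. Induction preserves weak containment. If $N$ is normal in $G$ and $\lambda_{G/N}$ is the representation of $G$ on $\ell^2(G/N)$, then $\sigma\otimes\lambda_{G/N}\cong\ind_N^G(\sigma|_N)$. See \cite[Appendices E--G]{BHV} for these facts.

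In the next three statements, \emph{$A$ is an amenable normal subgroup of a countable group $G$, and $G/A$ is exact}. For Theorem~\ref{thm:char} only the case $A=G$ is needed; the general case is used in Section~\ref{sec:4}. We work in the reduced algebra $C^*_r(G)$. A representation induced from a subgroup of $A$ is weakly contained in $\lambda_G$, so it is a representation of $C^*_r(G)$.

\begin{lemma}\label{lem:induce}
Let $N\subset A$ be normal in $G$. Then $\sigma\prec\ind_N^G(\sigma|_N)$ for every representation $\sigma$ of $C^*_r(G)$.
\end{lemma}

\begin{proof}
Since $A/N$ is amenable, $\sigma|_A\prec\sigma|_A\otimes\lambda_{A/N}\cong\ind_N^A(\sigma|_N)$. By induction in stages it remains to prove that $\sigma\prec\ind_A^G(\sigma|_A)$, which is trivial if $A=G$.

In general, $C^*_r(G)$ is graded by the exact group $G/A$, with unit fiber $C^*(A)$ and a faithful conditional expectation $\mathbb{E}$ onto this fiber. Exel's theorem \cite[Thm.~5.1]{Exel} states that, for any ideal $J$ of such a graded algebra, the set $\{a:\mathbb{E}(a^*a)\in J\}$ is the ideal generated by the intersection of $J$ with the unit fiber. In particular this set is contained in $J$. The compression of $\ind_A^G(\sigma|_A)$ to the identity coset is $\sigma\circ\mathbb{E}$. So if $\ind_A^G(\sigma|_A)$ annihilates $a$, then $\mathbb{E}(a^*a)\in\ker\sigma$, and hence $a\in\ker\sigma$.
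\end{proof}

For $N$ as in the lemma, let $I_r(G,N)$ be the ideal of $C^*_r(G)$ generated by $\{x-1:x\in N\}$. By the lemma, every representation of $C^*_r(G)$ which is trivial on $N$ is weakly contained in $\lambda_{G/N}$. Therefore
\begin{equation}\label{eq:kernel}
I_r(G,N)=\ker\lambda_{G/N}.
\end{equation}

The next lemma rests on a semicontinuity property of the kind studied by Rieffel \cite{Rieffel}. Deformations along the characters of a central subgroup were used to prove connectivity in \cite{DP1}. Here $G$-boundedness takes the place of centrality.

\begin{lemma}\label{lem:deform}
Let $N\subset A$ be normal in $G$ and let $\varphi:N\to\R$ be a $G$-bounded homomorphism. Set $\pi_t=\ind_N^G(e^{it\varphi})$ for $t\in\R$. If $J\subset I_r(G,N)$ is a compact ideal, then $\pi_t(J)=0$ for all $t$.
\end{lemma}

\begin{proof}
Let $\Omega=\{t\in\R:\pi_t(J)=0\}$. It contains $0$, since $\pi_0=\lambda_{G/N}$. A choice of coset representatives realizes all the $\pi_t$ on $\ell^2(G/N)$ by
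\[
\pi_t(g)\delta_y=e^{it\varphi(c(g,y))}\delta_{gy},
\]
where $c:G\times G/N\to N$ is the associated cocycle. Thus $t\mapsto\pi_t(a)$ is strongly continuous for each $a\in C^*_r(G)$, and $\Omega$ is closed. It suffices to show that $\Omega$ is open.

Fix $t_0\in\Omega$. The ideals
\[
L_r=\bigcap_{|t-t_0|\le r}\ker\pi_t,\qquad r>0,
\]
increase as $r$ decreases. Let $L$ be the closure of their union and let $\sigma$ be a representation of $C^*_r(G)$ with kernel $L$.

For $x\in N$, the operator $\pi_t(x)$ is diagonal with entries $e^{it\varphi(g^{-1}xg)}$, $gN\in G/N$. Since $\varphi$ is $G$-bounded, this operator depends norm continuously on $t$. For every $b\in\C[N]$ we obtain
\[
\|\sigma(b)\|\le\inf_{r>0}\,\sup_{|t-t_0|\le r}\|\pi_t(b)\|=\|\pi_{t_0}(b)\|.
\]
Hence $\sigma|_N\prec\pi_{t_0}|_N$, and Lemma~\ref{lem:induce} gives
\[
\sigma\prec\ind_N^G(\sigma|_N)\prec\ind_N^G(\pi_{t_0}|_N).
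\]
The restriction $\pi_{t_0}|_N$ is a direct sum of $G$-conjugates of the character $e^{it_0\varphi}$, and each of them induces to $\pi_{t_0}$. So the last representation is a multiple of $\pi_{t_0}$. It follows that $J\subset\ker\pi_{t_0}\subset L$. By compactness, $J\subset L_r$ for some $r>0$, which means that $[t_0-r,t_0+r]\subset\Omega$.
\end{proof}

\begin{proposition}\label{prop:main}
Every compact ideal $J\subset I_r(G,A)$ is contained in $I_r(G,N)$ for some rigid subgroup $N$ of $G$ with $N\subset A$.
\end{proposition}

\begin{proof}
Let $\mathcal{N}$ be the set of normal subgroups $N$ of $G$ such that $N\subset A$ and $J\subset I_r(G,N)$. It contains $A$. Let $(N_\alpha)$ be a chain in $\mathcal{N}$ with intersection $N$. The positive definite function $1_N$ is the pointwise limit of the functions $1_{N_\alpha}$, so $\lambda_{G/N}\prec\bigoplus_\alpha\lambda_{G/N_\alpha}$. By \eqref{eq:kernel}, $N\in\mathcal{N}$. Zorn's lemma now provides a minimal element $N$ of $\mathcal{N}$. We claim that $N$ is rigid.

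The ideal $I_r(G,N)$ is the closure of the directed union of the ideals $I_r(G,\ncl{S})$, where $S$ runs through the finite subsets of $N$. Since $J$ is compact, $\ncl{S}\in\mathcal{N}$ for some such $S$. By minimality, $N=\ncl{S}$.

Let $\Phi$ be the real vector space of $G$-bounded homomorphisms on $N$, and let $N'=\bigcap_{\varphi\in\Phi}\ker\varphi$. This subgroup is normal in $G$, and $N/N'$ is abelian. The characters $e^{i\varphi}$, $\varphi\in\Phi$, form a subgroup of the dual of $N/N'$ which separates points and is therefore dense. Hence $\lambda_{N/N'}\prec\bigoplus_{\varphi\in\Phi}e^{i\varphi}$. Inducing to $G$, we get
\[
\lambda_{G/N'}\prec\bigoplus_{\varphi\in\Phi}\ind_N^G(e^{i\varphi}).
\]
The right hand side annihilates $J$ by Lemma~\ref{lem:deform}. Thus $N'\in\mathcal{N}$ by \eqref{eq:kernel}. Minimality gives $N'=N$, that is, $\Phi=\{0\}$.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:char}.}

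(i) $\Rightarrow$ (ii) is Theorem~\ref{thm:a}.

(ii) $\Rightarrow$ (iv) We have $C^*(G)=C^*_r(G)$. By Proposition~\ref{prop:main} with $A=G$, every compact ideal of $I(G)$ lies in $I(G,\{1\})=0$.

(iv) $\Rightarrow$ (i) is Gabe's theorem, since $I(G)$ is nuclear.

(iii) $\Rightarrow$ (ii) Given a nonempty finite set $S\subset G\setminus\{1\}$, take the largest index $i$ for which $N_i\setminus M_i$ contains an element $s$ of $S$. Then $\ncl{S}\subset N_i$. There is a homomorphism $N_i/M_i\to\R$ which is dominated by the invariant norm and is nonzero at $s$. It gives a nonzero $G$-bounded homomorphism on $\ncl{S}$.

(ii) $\Rightarrow$ (iii) We use a compactness argument like those in the theory of ordered groups. Call $q:G\to[0,\infty]$ a \emph{gauge} if it is subadditive and conjugation invariant, $q(1)=0$, and
\[
q(x^k)=|k|q(x),\qquad q([x,y])=0
\]
whenever $k\in\Z$ and $q(x),q(y)<\infty$. Pointwise limits of gauges are gauges. A gauge determines normal subgroups $M(q)=\{q=0\}$ and $N(q)=\{q<\infty\}$, and it induces an invariant norm on the abelian group $N(q)/M(q)$. The function $p_S$ of Section~\ref{sec:2}, extended by $\infty$ outside $\ncl{S}$, is a gauge.

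Let $F_1\subset F_2\subset\cdots$ be finite sets with union $G\setminus\{1\}$. For fixed $m$, define
\[
S_1=F_m,\qquad S_{j+1}=\{s\in S_j:p_{S_j}(s)=0\}.
\]
By (ii) and Lemma~\ref{lem:relations}, these sets decrease strictly until they become empty. Moreover $N(p_{S_l})\subset M(p_{S_j})$ for $l>j$. For $g\in S_j\setminus S_{j+1}$, put $q_{m,g}=p_{S_j}/p_{S_j}(g)$. If $g,h\in F_m$, then either $q_{m,g}$ and $q_{m,h}$ are proportional, or one of them vanishes wherever the other is finite. It follows that $\min\{q_{m,g}(h),q_{m,h}(g)\}\le1$, and that
\begin{equation}\label{eq:gauge}
q_{m,g}(x)=q_{m,g}(h)\,q_{m,h}(x)
\end{equation}
whenever both factors on the right are finite.

Pass to a subsequence along which $q_{m,g}$ converges pointwise to a gauge $q_g$ for every $g\ne1$. Since $q_g(g)=1$, we have $g\in N(q_g)\setminus M(q_g)$. Given $g,h\neq1$, we may assume by symmetry that $q_g(h)\le1$. If $q_g(h)=0$, then $N(q_h)\subset M(q_g)$ by \eqref{eq:gauge}. Otherwise $q_{m,g}$ and $q_{m,h}$ are proportional for all large $m$, and $q_g=q_g(h)\,q_h$. So the distinct pairs $M(q_g)\subset N(q_g)$ form a normed normal system. \qed

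\medskip

The same arguments locate the obstruction in a group which is not connective. A product of two rigid subgroups is rigid, because a $G$-bounded homomorphism on it vanishes on both factors. Hence the union $R(G)$ of all rigid subgroups is directed, and it is a normal subgroup.

\begin{theorem}\label{thm:radical}
Let $G$ be a countable amenable group. The union of the compact open subsets of $\Prim(I(G))$ is $\Prim(I(G,R(G)))$. The group $G/R(G)$ is connective, and every connective quotient of $G$ factors through it.
\end{theorem}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:compact} and Proposition~\ref{prop:main}. Surjective homomorphisms map rigid subgroups onto rigid subgroups, so the last one follows from Theorem~\ref{thm:a}.

Let $S\subset G$ be a nonempty finite set whose image has rigid normal closure in $G/R(G)$. The relations \eqref{eq:rel} for this image lift to $G$ up to finitely many elements of $R(G)$, and these lie in a single rigid subgroup $N_0$. A $G$-bounded homomorphism on $\ncl{S}N_0$ vanishes on $N_0$. The proof of (c) $\Rightarrow$ (a) in Lemma~\ref{lem:relations} then shows that it vanishes on $\ncl{S}$. Hence $\ncl{S}N_0$ is rigid and $S\subset R(G)$. Thus $G/R(G)$ is boundedly indicable, and Theorem~\ref{thm:char} applies.
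\end{proof}

\textbf{Proof of Corollary~\ref{cor}.} In all three cases $G$ is amenable.

(a) By Theorems~\ref{thm:a} and \ref{thm:char}, it is enough to show that a locally indicable group $G$ with a nontrivial rigid subgroup has a finitely generated subgroup of exponential growth.

A locally indicable group has a Conradian left order \cite{Brodskii,RR}. We recall the consequences of this that we need \cite{Conrad}. The convex subgroups form a chain. For $y\ne1$, let $C_y$ be the smallest convex subgroup containing $y$. There is a homomorphism $\tau_y:C_y\to\R$ whose kernel is the largest convex subgroup not containing $y$. We choose one such homomorphism for each group $C_y$ and rescale it so that $\tau_y(y)=1$. Then
\begin{equation}\label{eq:conrad}
\tau_y|_{C_x}=\tau_y(x)\,\tau_x\qquad\text{for }1\ne x\in C_y.
\end{equation}

Suppose that $\ncl{S}$ is rigid, where $S\subset G\setminus\{1\}$ is finite and nonempty. The relations \eqref{eq:rel} involve only finitely many conjugates of elements of $S$. So there is a finite set $K\subset G$ with $1\in K$ such that, for $Y=\bigcup_{k\in K}kSk^{-1}$, each $w_s$ is a product of at most $n-1$ elements of $Y\cup Y^{-1}$ and each $c_s$ lies in the commutator subgroup of $\langle Y\rangle$. Put $\theta=(n-1)/n$.

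Given $g\in G$, we can choose $y\in gYg^{-1}$ such that $gYg^{-1}\subset C_y$ and $|\tau_y|\le1$ on $gYg^{-1}$. Indeed, first maximize $C_y$, and then maximize the absolute value of the corresponding homomorphism. Conjugating \eqref{eq:rel} by $g$ and applying $\tau_y$ gives $|\tau_y(gsg^{-1})|\le\theta$ for all $s\in S$. Note that $y=(gk)s'(gk)^{-1}$ for some $k\in K$ and $s'\in S$.

Repeating this step, we obtain elements $x_j=g_js_jg_j^{-1}$, $j\geq 0$, with
\[
g_0=1,\quad g_{j+1}\in g_jK,\quad s_j\in S,\quad x_j\in C_{x_{j+1}},\quad|\tau_{x_{j+1}}(x_j)|\le\theta.
\]
Choose $d\ge1$ with $\theta^d\le1/3$ and set $y_j=x_{jd}$. By \eqref{eq:conrad}, $y_i\in C_{y_j}$ and $|\tau_{y_j}(y_i)|\le3^{i-j}$ for $i<j$.

The $2^m$ products
\[
y_1^{e_1}y_2^{e_2}\cdots y_m^{e_m},\qquad e_i\in\{0,1\},
\]
are distinct. Otherwise, let $j$ be the last index at which the exponents of two equal products differ. Cancel the factors after $y_j$ and apply $\tau_{y_j}$. This gives $1\le\sum_{i<j}3^{i-j}<1/2$, which is absurd. On the other hand, each product equals
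\[
g_d\,s_d^{e_1}\,(g_d^{-1}g_{2d})\,s_{2d}^{e_2}\cdots s_{md}^{e_m}\,g_{md}^{-1},
\]
and so has length at most $(2d+1)m$ in the generators $S\cup K$. Hence $\langle S\cup K\rangle$ has exponential growth.

For the last assertion of (a), recall that a finitely generated virtually nilpotent group is virtually polycyclic and has polynomial growth. A locally indicable virtually polycyclic group is poly-$\Z$, by induction on the Hirsch length. Conversely, poly-$\Z$ groups are locally indicable.

(b) A series as in the statement gives a normed normal system. Conversely, let $G$ be connective and put $N_0=G$. Given $N_i$, let $\Phi_i$ be the space of $G$-bounded homomorphisms on $N_i$, and let $N_{i+1}$ be their common kernel. Since $N_i$ is finitely generated, $\Phi_i$ is finite dimensional, and it is nonzero unless $N_i=\{1\}$. The group $G$ acts on $\Phi_i$ with bounded orbits, so its image in $GL(\Phi_i)$ is relatively compact and preserves an inner product. Evaluation embeds $N_i/N_{i+1}$ equivariantly in $\Phi_i^*$. The Hirsch length drops at each step, so the series reaches $\{1\}$.

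(c) Put $\Lambda=\Z[\Z^k]$. Suppose that $G$ is connective and $0\ne m\in M$. Then $\ncl{m}=\Lambda m$ has a nonzero $G$-bounded homomorphism $\varphi$. The bounded function $z\mapsto\varphi(z\cdot m)$ on $\Z^k$ defines a nonzero functional on the complex Banach algebra $\ell^1(\Z^k)$ which annihilates $\Ann(m)$. Since $\Ann(m)$ is translation invariant, the closed ideal it generates in $\ell^1(\Z^k)$ is proper. By Gelfand theory this ideal has a common zero in $\T^k$.

Conversely, assume the condition on annihilators and let $N=\ncl{S}\ne\{1\}$ with $S$ finite. If $N\not\subset M$, then some coordinate of $G\to\Z^k$ is a nonzero $G$-bounded homomorphism on $N$. If $N\subset M$, then $N$ is a nonzero finitely generated $\Lambda$-module, and $\Ann(N)$ has a common zero $\zeta\in\T^k$. The prime ideal $\{f\in\Lambda:f(\zeta)=0\}$ therefore lies in the support of $N$. By Nakayama's lemma, $N\otimes_\Lambda\C\ne0$, where $\Lambda$ acts on $\C$ by evaluation at $\zeta$. So there is a nonzero additive map $\psi:N\to\C$ with $\psi(f\cdot x)=f(\zeta)\psi(x)$. Its real and imaginary parts are $G$-bounded, and one of them is nonzero. \qed

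\begin{remark}
Let $T\in GL_d(\Z)$. By Corollary~\ref{cor}(c), the group $\Z^d\rtimes_T\Z$ is connective if and only if every irreducible factor over $\Q$ of the characteristic polynomial of $T$ has a root of modulus one. This fails when $T$ is hyperbolic. It holds for the companion matrix of the Salem polynomial $x^4-x^3-x^2-x+1$. The resulting group is connective and has trivial center, which is impossible for a Bieberbach group \cite{DW}. The same corollary shows that the Baumslag--Solitar groups $BS(1,n)$ with $|n|\ge2$ are not connective.

For amenable groups, local indicability is equivalent to left orderability and to diffuseness \cite{Morris,LM}. So Corollary~\ref{cor}(a) shows that the left orderable group of intermediate growth of Grigorchuk and Mach\`i \cite{GM} is connective. This group is amenable but not elementary amenable.
\end{remark}

\section{Connective non-amenable groups}\label{sec:4}

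For a non-amenable group, $I(G)$ need not be exact, so Gabe's theorem cannot be applied to it directly. We apply it instead to a mapping cone built from the reduced algebra. The last step below follows the use of Voiculescu's theorem in \cite[Sec.~2]{DPS}. A \emph{path} of representations will mean a family on a fixed Hilbert space which is norm continuous at each element of $C^*(G)$.

\medskip

\textbf{Proof of Theorem~\ref{thm:special}.}
By Theorem~\ref{thm:a}, we only have to prove that $G$ is connective if it is boundedly indicable.

Embed $G/A$ in a right-angled Artin group $\Gamma$. Let $W$ be the graph product, over the defining graph of $\Gamma$, of infinite dihedral groups generated by pairs of involutions $r_v,r_v'$. The assignment $v\mapsto r_vr_v'$ embeds $\Gamma$ in $W$. The group $W$ is a finitely generated Coxeter group, so it is linear and hence exact \cite{GHW}. Consequently $G/A$ and $G$ are exact \cite{KW}.

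For an involution $r\in W$ and $t\in[0,1]$, put $r(t)=\exp(i\pi t(1-r)/2)\in C^*_r(W)$. The unitaries $r_v(t)r_v'(t)$ satisfy the defining relations of $\Gamma$. They give a path of representations
\[
\sigma_t:C^*(G)\to C^*_r(W)\subset L(\ell^2(W)),\qquad t\in[0,1],
\]
such that $\sigma_0$ is trivial and $\sigma_1$ is a multiple of $\lambda_{G/A}$. In particular, $\sigma_1$ factors through $C^*_r(G)$. Consider the separable exact $C^*$-algebra
\[
E=\{(a,f)\in C^*_r(G)\oplus C_0((0,1],C^*_r(W)):f(1)=\sigma_1(a)\}.
\]

We claim that every compact ideal $J$ of $E$ is zero. For $0\le s\le1$, let $E_s$ be the ideal of pairs $(a,f)$ with $f=0$ on $(0,s]$. There is a largest $s_0$ with $J\subset E_{s_0}$. If $s_0<1$, then multiplying $f$ by cutoff functions shows that $E_{s_0}$ is the closure of $\bigcup_{s>s_0}E_s$. By compactness, this contradicts the choice of $s_0$. Hence $J\subset E_1$, and $E_1=I_r(G,A)\oplus0$ by \eqref{eq:kernel}. Proposition~\ref{prop:main} now gives $J=0$.

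By \cite[Thm.~A]{Gabe}, $E$ embeds in $C_0((0,1],\mathcal{O}_2)$. Compose this embedding with the $*$-homomorphism
\[
I(G)\to E,\qquad a\mapsto(\lambda_G(a),\,t\mapsto\sigma_t(a)),
\]
represent $\mathcal{O}_2$ on $\Hi$, and unitize. We obtain a path of representations $(\kappa_t)_{t\in[0,1]}$ of $G$ such that $\kappa_0$ is trivial and $\bigcap_t\ker\kappa_t\subset\ker\lambda_G$. Let $\kappa$ be the direct sum of the $\kappa_t$ with $t$ rational, each repeated infinitely often. Then $\lambda_G\prec\kappa$. Replacing each summand $\kappa_t$ by $\kappa_{st}$, for $s\in[0,1]$, gives a path from a trivial representation to $\kappa$.

Let $\rho$ be a faithful representation of $C^*(G)$ on a separable Hilbert space. The path $t\mapsto(\rho\otimes\sigma_t)\oplus\kappa$ starts at a faithful representation and ends at $\eta=(\rho\otimes\sigma_1)\oplus\kappa$. Since $\rho\otimes\sigma_1$ is a multiple of $\ind_A^G(\rho|_A)$, we have $\rho\otimes\sigma_1\prec\lambda_G\prec\kappa$. So $\eta$ and $\kappa$ have the same kernel, and their images contain no nonzero compact operators. By Voiculescu's theorem \cite{Voiculescu} there are unitaries $u_n$ such that
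\[
\|u_n\kappa(a)u_n^*-\eta(a)\|\to0\qquad\text{for all }a\in C^*(G).
\]

Now concatenate three paths of unital completely positive maps: the path from the faithful representation to $\eta$, the line segment from $\eta$ to $u_n\kappa(\cdot)u_n^*$, and the conjugate by $u_n$ of the path from $\kappa$ to a trivial representation. Restricting to $I(G)$, we get completely positive contractions $\psi_n:I(G)\to CL(\Hi)$. They are asymptotically multiplicative, because the first and third paths consist of representations and the endpoints of the segment approach each other. They are isometric, because each of them starts at a faithful representation. Thus $(\psi_n)_n$ is a lift of an embedding of $I(G)$ into $\prod_nCL(\Hi)/\bigoplus_nCL(\Hi)$. \qed

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

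\bibitem{Brodskii} S.~D.~Brodskii, Equations over groups, and groups with one defining relation, \emph{Siberian Math. J.} 25 (1984), 235--251.

\bibitem{ChungLi} N.-P.~Chung and H.~Li, Homoclinic groups, IE groups, and expansive algebraic actions, \emph{Invent. Math.} 199 (2015), 805--858.

\bibitem{Conrad} P.~Conrad, Right-ordered groups, \emph{Michigan Math. J.} 6 (1959), 267--275.

\bibitem{DP1} M.~Dadarlat and U.~Pennig, Deformations of nilpotent groups and homotopy symmetric $C^*$-algebras, \emph{Math. Ann.} 367 (2017), 121--134.

\bibitem{DP2} M.~Dadarlat and U.~Pennig, Connective $C^*$-algebras, \emph{J. Funct. Anal.} 272 (2017), 4919--4943.

\bibitem{DPS} M.~Dadarlat, U.~Pennig and A.~Schneider, Deformations of wreath products, \emph{Bull. Lond. Math. Soc.} 49 (2017), 23--32.

\bibitem{DW} M.~Dadarlat and E.~Weld, Connective Bieberbach groups, arXiv:1906.00942.

\bibitem{Exel} R.~Exel, Exact groups and Fell bundles, \emph{Math. Ann.} 323 (2002), 259--266. Numbering as in arXiv:math/0012091.

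\bibitem{Gabe} J.~Gabe, Traceless AF embeddings and unsuspended $E$-theory, \emph{Geom. Funct. Anal.} 30 (2020), 323--333.

\bibitem{GS} A.~G\c{a}sior and A.~Szczepa\'nski, Examples of non connective $C^*$-algebras, arXiv:1904.07134.

\bibitem{GM} R.~I.~Grigorchuk and A.~Mach\`i, A group of intermediate growth acting by homeomorphisms on the real line, \emph{Math. Notes} 53 (1993), 146--157.

\bibitem{GHW} E.~Guentner, N.~Higson and S.~Weinberger, The Novikov conjecture for linear groups, \emph{Publ. Math. IH\'ES} 101 (2005), 243--268.

\bibitem{KW} E.~Kirchberg and S.~Wassermann, Permanence properties of $C^*$-exact groups, \emph{Doc. Math.} 4 (1999), 513--558.

\bibitem{LM} P.~Linnell and D.~Witte Morris, Amenable groups with a locally invariant order are locally indicable, \emph{Groups Geom. Dyn.} 8 (2014), 467--478.

\bibitem{Morris} D.~Witte Morris, Amenable groups that act on the line, \emph{Algebr. Geom. Topol.} 6 (2006), 2509--2518.

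\bibitem{RR} A.~Rhemtulla and D.~Rolfsen, Local indicability in ordered groups: braids and elementary amenable groups, \emph{Proc. Amer. Math. Soc.} 130 (2002), 2569--2577.

\bibitem{Rieffel} M.~A.~Rieffel, Continuous fields of $C^*$-algebras coming from group cocycles and actions, \emph{Math. Ann.} 283 (1989), 631--643.

\bibitem{Schmidt} K.~Schmidt, \emph{Dynamical systems of algebraic origin}, Birkh\"auser, 1995.

\bibitem{Voiculescu} D.~Voiculescu, A non-commutative Weyl--von Neumann theorem, \emph{Rev. Roumaine Math. Pures Appl.} 21 (1976), 97--113.

\end{thebibliography}

\end{document}
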